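\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}

\title{Optimal tests of super-deterministic hidden variables theories with back-action and noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hossenfelder proposed to test super-determinism through the autocorrelation of alternating measurements, assuming that only noise changes the hidden variables. We allow arbitrary deterministic back-action, together with arbitrary disturbances at rate $1/\tau$, and determine how long such an experiment has to run. If a round of measurements takes time $\Delta t$ and has $d$ equally likely outcomes, the number of rounds necessary and sufficient to test all models with $D$ hidden states is of order $D^{1/(1-a)}$, where $a=\Delta t/(\tau\ln d)<1$. For $a\geq1$ no test exists. We also find the exact exponent for continuous and chaotic hidden variables, and show that there is no threshold if the noise is thermal.
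\end{abstract}

\section{Introduction}

The outcome of a quantum measurement may be a matter of chance, or it may be fixed by variables we do not know. Bell's theorem \cite{Bell} strongly constrains the second option, but only if these variables are uncorrelated with the detector settings. Super-deterministic theories give up this independence, so they have to be tested by other means.

Hossenfelder \cite{H11,H14} suggested measuring two non-commuting observables in rapid alternation with a small apparatus (see also \cite{HP}). If the hidden variables reside in the setup and stay constant, the outcomes repeat until noise intervenes. She modeled the loss of correlation by an exponential and estimated its time scale. The weak point is the word `constant.' A measurement is an interaction and may well change the hidden variables. As we will see, thirty bits with linear dynamics are enough to remove the signal.

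Related work covers parts of the problem. Cabello and Joosten \cite{CJ} observed that finitely many deterministic hidden states cannot produce all sequences of outcomes if the experiment is perfectly isolated. Bendersky et al.\ \cite{Bendersky} showed how to tell a computable sequence from quantum coin tosses. They tolerate errors in the output, but their noise does not alter the state of the generator. There are also bounds on the memory needed to simulate contextuality \cite{Kleinmann}, and on the data needed to test a Markov chain whose states are visible \cite{WK}.

Here we treat hidden variables that evolve by an unknown law and are also disturbed in an unknown way. We give tests that work for all such models at once, and prove that no analysis of the same experiment does substantially better. To our knowledge, neither the noise threshold nor the optimal number of measurements was known.

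\section{Super-determinism}

We first specify the experiment and the theories. A \emph{round} consists of two projective measurements in mutually unbiased bases, for example of $\sigma_z$ and then $\sigma_x$. It lasts a time $\Delta t$, and we label its $d\geq2$ possible results by $\Z_d$. For a spin-$\frac12$ particle with both outcomes recorded, $d=4$. Starting from an eigenstate of the second observable, quantum mechanics predicts that the record $x_1,\dots,x_n$ of $n$ rounds is uniformly distributed on $\Z_d^n$.

In a hidden variables model, particle and apparatus together have a state $\lambda_t\in\Lambda$ at the beginning of round $t$. There are maps $f:\Lambda\to\Z_d$ and $F:\Lambda\to\Lambda$ such that
\begin{equation}
x_t=f(\lambda_t),\qquad \lambda_t=F(\lambda_{t-1})\quad\text{unless step $t-1\to t$ is disturbed.}
\label{model}
\end{equation}
The map $F$ includes all back-action. As in \cite{H11}, disturbances arrive as a Poisson process of rate $1/\tau>0$. Each step is thus, independently, undisturbed with probability
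\begin{equation}
q=e^{-\Delta t/\tau}=d^{-a},\qquad a=\frac{\Delta t}{\tau\ln d}.
\end{equation}
A model is any joint distribution of states and disturbance times with these properties. The initial state and the state after a disturbance are unrestricted. They may be correlated with the settings, with the past record, and with other disturbances. No setting is chosen freely. Since a disturbance may also do nothing, a lower bound on $\tau$ is all we need.

An undisturbed stretch of $m$ rounds produces a word from the set
\begin{equation}
W_m=\{(f(\lambda),f(F\lambda),\dots,f(F^{m-1}\lambda)):\lambda\in\Lambda\}.
\end{equation}
We consider three classes of models.
\begin{itemize}
\item $\mathcal S(D)$: models with $|\Lambda|\leq D$.
\item $\mathcal C(D,h)$: models with any $\Lambda$ for which $|W_m|\leq D\,d^{hm}$ for all $m$. Here $h\geq0$ bounds the topological entropy of the undisturbed outcome sequences in units of $\ln d$, so continuous and chaotic variables are admitted. Clearly $\mathcal S(D)\subset\mathcal C(D,0)$.
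\item $\mathcal T(D)$: models in $\mathcal C(D,0)$ with \emph{thermal} noise. This means that the initial state and the states after disturbances are drawn from one $F$-invariant distribution $\rho$, independently of each other and of the disturbance times.
\end{itemize}

The scenario of \cite{H11} corresponds to thermal noise with $F$ the identity. It has $|W_m|\leq d$, however many hidden variables there are, and its autocorrelation at a lag of $\kappa$ rounds is $q^\kappa$.

An example shows how special this is. Let $\Lambda$ be the field with $2^{30}$ elements, $\xi$ a primitive element, and $\mathrm{Tr}$ the trace to the field with two elements. Take thermal noise with uniform $\rho$, and
\begin{equation}
F(\lambda)=\xi^2\lambda,\qquad f(\lambda)=(\mathrm{Tr}\,\lambda,\ \mathrm{Tr}\,\xi\lambda).
\label{lfsr}
\end{equation}
This is a linear shift register \cite{Golomb}. The autocorrelation of the first spin component is $q^\kappa$ times the average of $(-1)^{\mathrm{Tr}[(1+\xi^{2\kappa})\lambda]}$, and likewise for the second. It vanishes for $0<\kappa<2^{30}-1$. Moreover, any 15 consecutive rounds have exactly the quantum statistics, because $1,\xi,\dots,\xi^{29}$ is a basis of the field. Both statements hold however weak the noise is.

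\section{Testing Super-determinism}

A test reads the record and either reports determinism or does not. We ask that it report determinism with probability at most $1/3$ under quantum mechanics, and at least $2/3$ under every model of a given class. Let $n^*$ be the least number of rounds for which such a test exists. Put
\begin{equation}
\beta=1-a-h,
\end{equation}
with $h=0$ for $\mathcal S(D)$. We will prove the following for all sufficiently large $D$. Positive constants $c,C$ and those implied by $O$ and $\Theta$ depend only on $d,a,h$.

\begin{enumerate}
\item[(I)] \emph{If $a<1$, then for $\mathcal S(D)$}
\begin{equation}
c\,D^{1/(1-a)}\leq n^*\leq C\,D^{1/(1-a)}.
\end{equation}
\item[(II)] \emph{If $\beta>0$, then for $\mathcal C(D,h)$}
\begin{equation}
c\,(D/\ln^2D)^{1/\beta}\leq n^*\leq C\,D^{1/\beta}\ln D.
\end{equation}
\item[(III)] \emph{If $\beta<0$ or $a\geq1$, then $\mathcal C(D,h)$ contains a model that reproduces the quantum record exactly for all $n$. If $a\geq1$, so does $\mathcal S(d)$.}
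\item[(IV)] \emph{For every $a>0$ one has, for $\mathcal T(D)$,}
\begin{equation}
c\,D^{1/2+a}\leq n^*\leq C\,D^{\theta}\ln^5D,\qquad
\theta=\begin{cases}1/(2-4a),&a\leq1/4,\\ 1/2+2a,&a\geq1/4.\end{cases}
\end{equation}
\end{enumerate}
Statement (III) and the lower bound in (II) remain true if $F$ must be invertible and disturbances may depend only on the past. This section derives the upper bounds, and the next one the rest.

\paragraph{Arbitrary disturbances.}
A single disturbance can randomize the entire state, so it does not help to bound the average entropy that enters per round. We use instead the rare long stretches without a disturbance.

Let $\mu_m$ be the mean number of rounds needed to complete an undisturbed stretch of $m$ rounds. Then $\mu_1=1$ and $\mu_{m+1}=\mu_m+1+(1-q)(\mu_{m+1}-1)$, which gives
\begin{equation}
\mu_m=\sum_{i=0}^{m-1}q^{-i}\leq\frac{d^{am}}{d^a-1}.
\end{equation}
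Let $m$ be the least positive integer with $d^{\beta m}\geq20D/(d^a-1)$. Set $V=Dd^{hm}$ and $b=\lceil4\mu_m\rceil\leq5\mu_m$. Then
\begin{equation}
4bV\leq d^m=O(D^{1/\beta}).
\label{bV}
\end{equation}

Cut the record into $R$ blocks of $b$ rounds. By Markov's inequality, each block contains an undisturbed stretch of $m$ rounds with probability at least $3/4$. These events depend only on the disturbance times within the blocks, so they are independent. By Hoeffding's inequality, in every model,
\begin{equation}
P(\text{at least $R/2$ blocks contain a word of }W_m)\geq1-e^{-R/8}.
\label{half}
\end{equation}

Our first test reports determinism if some word of length $m$ occurs in at least $R/(2V)$ blocks. Since $|W_m|\leq V$, it does so whenever the event in (\ref{half}) occurs. In quantum mechanics, a given word occurs in a given block with probability at most $bd^{-m}\leq1/(4V)$, independently between blocks. The Chernoff bound and a sum over words limit the probability of a false report to $d^me^{-R/(12V)}$. Both errors are therefore at most $\delta$ if
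\begin{equation}
R\geq12V\,[\,m\ln d+\ln(1/\delta)\,].
\end{equation}
With $n=bR$ and (\ref{bV}), this proves the upper bound in (II). The test only counts words and needs no knowledge of $F$ or $f$.

For $\mathcal S(D)$ the logarithm can be removed by an Occam argument \cite{Occam}. Adding fixed points if necessary, assume $|\Lambda|=D$. The graph of $F$ consists of cycles of rooted trees. List the trees cycle by cycle, in cyclic order. Up to relabeling, $(F,f)$ is then specified by $2D$ parentheses for the trees, one bit per state marking where a new cycle begins, and one outcome per state. Hence at most $(8d)^D$ different sets $W_m$ arise.

Our second test reports determinism if, for one of these sets, at least $R/2$ blocks contain a word from it. By (\ref{half}) it detects every model. In quantum mechanics, a block contains a word from a fixed set with probability at most $bDd^{-m}\leq1/4$. By Hoeffding's inequality, a false report has probability at most $(8d)^De^{-R/8}$. It suffices to take
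\begin{equation}
R\geq8\,[\,D\ln(8d)+\ln(1/\delta)\,],
\end{equation}
and (\ref{bV}) gives the upper bound in (I).

\paragraph{Thermal disturbances.}
The record is now stationary. Let $P_m$ be the distribution of $m$ consecutive results, and $Q_m$ their distribution in the absence of disturbances. For a distribution $P$ on $\Z_d^m$, with Fourier coefficients $\hat P(k)=\sum_wP(w)e^{2\pi i\,k\cdot w/d}$, define
\begin{equation}
\chi^2(P)=d^m\sum_wP(w)^2-1=\sum_{k\neq0}|\hat P(k)|^2.
\end{equation}
We use Theorem 1 of \cite{DGPP}: for $0<\epsilon\leq1$, counting coincidences among $R\geq3200\,d^{m/2}/\epsilon^2$ independent samples distinguishes the uniform distribution from any $P$ with $\chi^2(P)\geq\epsilon^2$, with error at most $1/4$.

To obtain samples, take $R$ windows of length $m$, separated by gaps of $g$ rounds with $Rq^g\leq1/12$. With probability at least $11/12$ every gap contains a disturbance. Given this, the windows are independent with distribution $P_m$. The total error is at most $1/3$, and $n=O(R(m+\ln R))$. It remains to bound $\chi^2(P_m)$ from below.

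Since $Q_m$ is supported on at most $D$ words, $\sum_wQ_m(w)^2\geq1/D$. Also $P_m\geq q^mQ_m$ pointwise, so $\chi^2(P_m)\geq d^{(1-2a)m}/D-1$. For $a\leq1/4$, take the least $m$ with $d^{(1-2a)m}\geq2D$. Then $\epsilon=1$ and $R=O(D^{1/(2-4a)})$ suffice.

For larger $a$, take the least $m$ with $d^m\geq2D$, so that $\chi^2(Q_m)\geq1$. We must show that disturbed windows cannot cancel this deviation. Call $k\in\Z_d^j$ \emph{tight} if its first and last entries are nonzero. Let $v_j$ and $u_j$ be the Euclidean norms of $\hat P_j$ and $q^{j-1}\hat Q_j$, restricted to tight vectors. Let $v$ and $u$ be their maxima over $j\leq m$. By stationarity,
\begin{equation}
1\leq\chi^2(Q_m)=\sum_{j=1}^m(m-j+1)\,q^{-2(j-1)}u_j^2\leq m^2q^{-2m}u^2,
\end{equation}
so $u\geq q^m/m$. For tight $k\in\Z_d^j$, distinguish between which two successive nonzero entries of $k$ the first disturbance falls, if there is one. The results after it are independent of those before it, and are again stationary. Therefore
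\begin{equation}
\hat P_j(k)=q^{j-1}\hat Q_j(k)+\sum(1-q^{\,j-i-l+1})\,q^{i-1}\hat Q_i(k')\,\hat P_l(k'').
\end{equation}
The sum runs over the splittings $k=(k',0,\dots,0,k'')$ into tight vectors of lengths $i$ and $l$, with $i+l\leq j$. For fixed $i,l$, the corresponding term has norm at most $u_iv_l$ as a function of $k$. The triangle inequality gives $u\leq v+m^2uv$, and thus
\begin{equation}
\sqrt{\chi^2(P_m)}\geq v\geq\frac{u}{1+m^2u}\geq\frac{q^m}{2m^2}.
\end{equation}
So $R=O(d^{m/2}q^{-2m}m^4)=O(D^{1/2+2a}\ln^4D)$ suffices. This completes the upper bound in (IV).

\section{Limits of Testability}

To show that $n$ rounds are too few, it is enough to give a random choice of model whose averaged record is at total variation distance less than $1/3$ from uniform. A valid test would report determinism with probability at least $2/3$ on this average and at most $1/3$ on the uniform record, which is impossible. The simplest instance is a cyclic tape of $D$ random symbols, with disturbances that do nothing. It shows that
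\begin{equation}
n^*>D\quad\text{for }\mathcal S(D).
\label{tape}
\end{equation}
To do better, we must conceal the regularities of undisturbed stretches.

\paragraph{Concealing forced outcomes.}
The disturbances divide the record into \emph{runs}. The \emph{age} $\ell_t$ of round $t$ is the number of earlier rounds in its run. Choose a set $S$ of positive ages, called \emph{forced}, and call the other positive ages \emph{free}. Let $s(j)$ be the number of forced ages below $j$. We claim that if
\begin{equation}
\sum_{j\in S}q^jd^{s(j)}\leq\frac{1-q}{d},
\label{cond}
\end{equation}
then there is a process $y_t$ that is zero at forced ages, is a fresh uniform symbol at free ages, and is nevertheless exactly uniform as a whole. The argument is a sequential coupling of the kind used for stochastic domination \cite{LSS}. Preserving the visible distribution exactly is also the aim of perfect steganography \cite{Cachin}.

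Generate disturbances and symbols round by round, and let $\pi_t=P(\ell_t\in S\mid y_{<t})$. At age zero, give each nonzero symbol the probability
\begin{equation}
\frac1d\left(1+\frac{\pi_t}{1-q}\right),
\label{rule}
\end{equation}
and give the remainder to zero. This is possible if $\pi_t\leq(1-q)/(d-1)$. We have $\pi_1=0$, so $y_1$ is uniform. For $t>1$ the age is zero with probability $1-q$, whatever $y_{<t}$ is. Each nonzero symbol then has conditional probability
\[
\frac{1-q+\pi_t}{d}+\frac{q-\pi_t}{d}=\frac1d,
\]
as required.

We verify the bound on $\pi_t$ by induction. If it holds up to time $t$, Bayes' rule gives
\begin{equation}
P(\ell_{t+1}=j+1\mid y_{\leq t})=q\,\big[d\,P(y_t\mid\ell_t=j,y_{<t})\big]\,P(\ell_t=j\mid y_{<t}).
\end{equation}
The bracket is $1$ at free ages, at most $d$ at forced ages, and at most $d/(d-1)$ at age zero. Iterating back to age zero,
\[
P(\ell_{t+1}=j\mid y_{\leq t})\leq\frac{d}{d-1}\,q^jd^{s(j)}.
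\]
Summing over $j\in S$ and using (\ref{cond}) gives $\pi_{t+1}\leq(1-q)/(d-1)$. This proves the claim.

\paragraph{Proof of (III).}
If $a\geq1$, then $q\leq1/d$. Take $\Lambda=\Z_d$, with $F$ and $f$ the identity and $\lambda_1$ uniform. Let a disturbance move the state to each other value with probability $1/[d(1-q)]$, and otherwise leave it alone. The record is exactly uniform.

Now let $a<1$ and $\beta<0$. Lowering $h$ if necessary, assume $h<1$. For an integer $M$, put $N=\lfloor hM\rfloor$ and force the ages with $(j\bmod M)\geq N$. For $N\leq j\leq M$ we have $q^jd^{s(j)}\leq d^{\beta M+1}$. The first period thus contributes at most $Md^{\beta M+1}$ to (\ref{cond}), and the ratio between successive periods is at most $d^{\beta M+1}$. Fix $M$ large enough that (\ref{cond}) holds.

Let a state consist of a phase $i\in\Z_M$ and a two-sided sequence $z$, with $z_j=0$ whenever $((i+j)\bmod M)\geq N$. The invertible map $F$ shifts $z$ and advances the phase, and $f$ reads $z_0$. At the start of each run, set the phase to zero, draw $z_0$ by (\ref{rule}), and draw the other unconstrained entries uniformly. The record is the uniform process $y$. Moreover $|W_m|\leq Md^{N\lceil m/M\rceil}\leq Md^Nd^{hm}$, which proves (III) for $D\geq Md^N$.

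\paragraph{Parameters below the threshold.}
From now on $\beta>0$. For a large integer $N$, put
\[
G=d^{(1-h)N},\qquad \varepsilon=d^{-2}\min\{1,\ (1-q)(d^\beta-1)/2\}.
\]
Let $M$ be the largest integer with $d^{\beta M}\leq\varepsilon G$. Since $\beta<1-h$, we have $M>N$ for large $N$. We consider records of length
\begin{equation}
n=d^M=\Theta(G^{1/\beta}).
\label{nM}
\end{equation}
Let $S_0$ consist of those $j$ with $N\leq j<M$ for which $\lfloor h(j+1-N)\rfloor=\lfloor h(j-N)\rfloor$. For $N\leq j\leq M$ this set has $s(j)=j-N-\lfloor h(j-N)\rfloor$, so $q^jd^{s(j)}\leq d^{\beta j+1}/G$. Hence
\begin{equation}
\sum_{j\in S_0}q^jd^{s(j)}\leq\frac{d\varepsilon}{d^\beta-1}\leq\frac{1-q}{2d},\qquad q^Md^{s(M)}\leq d\varepsilon\leq\frac12.
\end{equation}
Condition (\ref{cond}) therefore holds both for $S_0$ and for its continuation with period $M$.

\paragraph{Lower bound in (II).}
Use the periodic continuation. Let $U$ be the set of words $(w_0,\dots,w_{M-1})$ that vanish on $S_0$. Then
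\begin{equation}
Gd^{hM-1}\leq|U|\leq Gd^{hM},\qquad nq^M=d^{(\beta+h)M}\leq\varepsilon d\,|U|.
\label{U}
\end{equation}
Put $J=\lfloor1/a\rfloor+1$. For each $w\in U$ prepare $M$ cyclic tapes of length $JM$, each consisting of $w$ followed by $J-1$ independent uniform words from $U$. These tapes are our random choice of model. A state is a position on a tape, $f$ reads it, and the invertible map $F$ advances it.

Call a tape \emph{spent} once a run has gone beyond its first $M$ symbols. At the start of each run, draw $w_0$ by (\ref{rule}) and the other unforced entries of $w$ uniformly. Then go to the beginning of the first unspent tape for $w$, or of any tape for $w$ if all are spent. This prescription uses only the past.

The unread words on the tapes are independent and uniform. The averaged record can thus be coupled to agree with $y$, except in two cases.

The first is that a run is longer than $JM$. This has probability at most $nq^{JM}=d^{M(1-aJ)}$.

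The second is that more than $M$ runs of $y$ that are longer than $M$ begin with the same $w$. Continue $y$ until it has $n$ complete runs. Each is, independently, longer than $M$ and equal to a given $w$ at ages $1,\dots,M-1$ with probability $p=q^Md/|U|$. By (\ref{U}), $np\leq1$. The second case therefore has probability at most $|U|\binom nMp^M\leq d^M/M!$.

Both probabilities tend to zero with growing $N$. It remains to count words. A window of length $m\leq M$ has one of $M$ phases. Modulo $M$, it covers at most $N$ positions below $N$, and at most two intervals in $[N,M)$. An interval of length $L$ in $[N,M)$ has at most $hL+1$ unforced positions. The window thus has at most $(1-h)N+hm+2$ of them, and $|W_m|\leq d^2MGd^{hm}$. For $m>M$,
\[
|W_m|\leq|\Lambda|=JM^2|U|\leq JM^2Gd^{hm}.
\]
All these models lie in $\mathcal C(D,h)$ if $d^2JM^2G\leq D$. The largest such $N$ has $G\geq cD/\ln^2D$, and (\ref{nM}) gives the bound.

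\paragraph{Lower bound in (I).}
Now $h=0$, and we force only the ages in $S_0=\{N,\dots,M-1\}$. Define $x_t=y_t+x_{t-N}$, with $x_t=0$ for $t\leq0$. This map is a bijection, so $x$ is uniform. At free ages $x_t$ is still a fresh uniform symbol, and the first $M$ symbols of each run, as far as they exist, have period $N$.

Reverse the order of the record, together with its division into runs. This changes neither the distribution of the record nor that of the disturbance times. A run of length at most $M$ can be produced by a register of $N$ symbols that $F$ rotates, which takes $d^N$ states. A run of length $M+j$ now consists of $j$ symbols followed by $M$ symbols of period $N$. It can be produced by a chain of $j$ further states that leads into the register.

The content of such a run is determined by its $j+N-1$ symbols at free ages and its one symbol of age zero, where ages refer to the original order. For each $j\geq1$, draw in advance
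\[
r_j=\lfloor4j(j+1)\,nq^{M+j-1}\rfloor
\]
independent lists of $j+N-1$ uniform symbols. For each list provide $d$ chains, one for each value of the remaining symbol. The lists are our random choice of model.

Given the lists, first draw the disturbance times, independently of them. Then generate $x$ as above, letting the $i$-th run of length $M+j$ take its free symbols from the $i$-th list of that size. Finally reverse the order and assign the corresponding states. If there are too few lists, an event that depends only on the disturbance times, use instead any fixed orbit of $F$.

Every list is used at most once, so the averaged record agrees with a uniform one unless the lists run out. The mean number of runs of length $M+j$ is at most $nq^{M+j-1}$. By Markov's inequality, the lists run out with probability at most $\sum_j1/[4j(j+1)]=1/4$. Since $nq^M=d^{\beta M}\leq d^N$, the number of states is
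\[
d^N+d\sum_{j\geq1}j\,r_j=O(d^N).
\]
By (\ref{nM}), $n=\Theta(d^{N/(1-a)})$. Taking $N$ as large as $D$ permits proves the bound.

\paragraph{Lower bound in (IV).}
Let $N=\lfloor\log_dD\rfloor$ and $\Lambda=\Z_d^N$. Choose a function $\phi:\Z_d^{N-1}\to\Z_d$ uniformly at random, and take the feedback shift register \cite{Golomb}
\[
F(z_1,\dots,z_N)=(z_2,\dots,z_N,\ z_1+\phi(z_2,\dots,z_N)),\qquad f(z)=z_1.
\]
This $F$ is invertible, so the uniform $\rho$ is invariant. The first $N$ results of a run are fresh uniform symbols. Each later result evaluates $\phi$ on the preceding $N-1$ results. On average over $\phi$, it too is fresh and uniform unless that argument was used before.

Let $Z$ be the number of rounds of age at least $N$, so that $E(Z)\leq nq^N$. In a uniform record, two windows of length $N-1$ at different positions agree with probability $d^{1-N}$, even if they overlap. The distance from uniformity is therefore at most
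\[
E\min\{1,Z^2d^{1-N}\}\leq E(Z)\,d^{(1-N)/2}\leq nq^Nd^{(1-N)/2}.
\]
This is below $1/3$ for $n\leq cD^{1/2+a}$, which completes the proof of (I)--(IV).

\section{Proposed Experiment}

The results suggest the following changes to the design criteria of \cite{H11}.
\begin{enumerate}
\item All outcomes should be recorded, and the measurements should continue whatever the outcome. The record should be searched for repeated words.
\item The quantity to keep small is the number of outcome histories that the undisturbed setup can produce. Variables that are frozen add nothing beyond a factor $d$ if they alone fix the outcome.
\item If nothing is known about the effect of the noise, finite-state models can be tested exactly when $\Delta t<\tau\ln d$. For a spin-$\frac12$ particle this reads $\tau>\Delta t/\ln4\approx0.72\,\Delta t$.
\end{enumerate}

For weak noise a particularly simple test is nearly optimal. As an illustration, we adopt the estimate $\tau=10^{-6}\,$s of \cite{H11} and assume one round per nanosecond, with $d=4$. A run time of $1000\,$s gives $n=10^{12}$. The test reports determinism if any word of length $m=55$ occurs twice.

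In quantum mechanics this happens with probability at most
\begin{equation}
\tfrac12n^2\,4^{-55}<4\times10^{-10}.
\end{equation}
The bound is insensitive to small imperfections. If every result has probability at most $0.26$ given the earlier ones, it becomes $\frac12n^2(0.26)^{55}<4\times10^{-9}$.

In a hidden variables model, the number of disturbed steps has mean and variance at most $10^9$. By Chebyshev's inequality it exceeds $1.1\times10^9$ with probability at most $10^{-7}$. Each disturbed step spoils at most 54 windows, so otherwise more than $9.4\times10^{11}$ windows are undisturbed. A record without a repetition therefore excludes every model with
\begin{equation}
|W_{55}|\leq9.4\times10^{11},
\end{equation}
whatever its dynamics and whatever the disturbances do. This includes all models with frozen variables, the example (\ref{lfsr}), and all models with up to $9.4\times10^{11}$ states. By (\ref{tape}), no analysis of the same record can exclude all models with $10^{12}$ states. The reach of this test is thus within six percent of the best possible.

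That reach is about forty bits. If each of the $10^{15}$ atoms of the detector considered in \cite{H11} carried one bit with unrestricted dynamics, (IV) would demand a number of rounds exponential in $10^{15}$, even for thermal noise. A small and quiet detector alone therefore does not make determinism testable in practice. One also needs an assumption that limits the dynamics.

\section{Discussion}

We have replaced the assumption of constant hidden variables by a bound on the number of histories they can generate, and found the length of experiment this requires. Our tests rest on three assumptions. The undisturbed law is the same in every round. The number of its histories is bounded as stated, which requires counting any clock, source or readout memory that influences the outcomes between disturbances. Finally, the disturbance times are Poissonian with a bounded rate. A theory in which fresh variables enter in every round, for instance with the readout, has $q=0$ and is not constrained.

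The exclusion of a model does not rely on an ideal apparatus, since the detection guarantees use only the definition of the class. A positive signal is different. It would have to be checked against ordinary causes such as dead time and afterpulsing.

The lower bounds concern the fixed alternation of two measurements. They do not rule out that a different experiment does better. The models behind them imitate this one experiment and are not proposed as physical theories. Those for (II) use an environment that remembers the record. Those for (I) also use irreversible dynamics and correlations with later disturbances. Comparing the two shows that these additional freedoms are worth at most a power of $\ln D$.

Three questions remain open. There is a logarithmic gap in (II). We have not treated the boundary $a+h=1$ for $h>0$. And the exponents in (IV), which agree to first order in $a$, do not match in general.

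\section{Closing Remark}

As Hossenfelder recounts, the idea of alternating spin measurements goes back to von Neumann \cite{Wigner}. He argued that sufficiently many of them would pin down the hidden variables. Schr\"odinger objected that each measurement might randomize some of the variables again, and Clauser \cite{Clauser} later gave a model that escapes the argument.

The threshold found here says how much randomization Schr\"odinger's objection needs. Disturbances contribute $\Delta t/\tau$ per round, chaos contributes $h\ln d$, and quantum mechanics demands $\ln d$. If the two contributions together exceed the demand, the hidden variables can stay hidden forever. If they fall short, a finite experiment reveals them, and the size of the shortfall fixes the exponent of its length.

\end{document}
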